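\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[$C^{1,\alpha}$-regularity by comparison]{$C^{1,\alpha}$-regularity for degenerate/singular fully nonlinear elliptic equations by direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the interior $C^{1,\alpha}$ estimate of Baasandorj, Byun, Lee and Lee for $\Phi(x,|Du|)F(D^2u)=f$. One maximum principle argument replaces the preliminary Lipschitz and H\"older estimates, the compactness argument and the analysis of the limit equation. It covers the degenerate and singular cases together.
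\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns viscosity solutions of
\begin{equation}\label{me}
\Phi(x,|Du|)F(D^2u)=f(x)\quad\text{in } B_1\subset\R^n,\qquad n\ge 2.
\end{equation}
Here $F$ is uniformly elliptic, $f$ is bounded, and the growth of $\Phi(x,t)$ lies between two powers $t^{i(\Phi)}$ and $t^{s(\Phi)}$ with $-1<i(\Phi)\le s(\Phi)$; see (A1)--(A3) below. The gradient estimate for \eqref{me} follows from Caffarelli's iteration \cite{Ca} once $u$ is known to be close to a solution of $F(D^2h)=0$ at every scale. The difficulty is to prove this approximation uniformly in the slope $\xi$ of the affine function subtracted from $u$. Earlier proofs do so by compactness.

\begin{enumerate}
\item[1.] For $\Phi=t^p$ with $p\ge0$, Imbert and Silvestre \cite{IS1} obtain equicontinuity from the Ishii--Lions method when $|\xi|$ is large, and from a Harnack inequality for degenerate equations when $|\xi|$ is bounded. A further lemma shows that the limit, which solves $|\xi+Dh|^pF(D^2h)=0$, also solves $F(D^2h)=0$. The sharp exponent is due to Ara\'ujo, Ricarte and Teixeira \cite{ART}.
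\item[2.] For general $\Phi$, the theorem is due to Baasandorj, Byun, Lee and Lee \cite{BBLL}. They follow the same scheme, using the H\"older estimate of \cite{IS2} for equations that hold only where the gradient is large. One more Lipschitz estimate reduces the singular case to the degenerate one.
\item[3.] The recent papers \cite{BKO,BKK,KL}, on oblique boundary conditions and on integrable data, avoid the Ishii--Lions method. They use instead a Krylov--Safonov theory for equations that hold only where the gradient is far from a given vector. They keep the compactness argument and the analysis of the limit.
\end{enumerate}

The only regularity theorem we use is the classical one for the homogeneous equation \cite[Corollary 5.7]{CC}. There are $\bar\alpha\in(0,1)$ and $c$, depending only on $n,\lambda,\Lambda$, such that if $F$ satisfies (A1) and $F(0)=0$, then every viscosity solution of $F(D^2h)=0$ in $B_1$ obeys
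\begin{equation}\label{alpha}
\norm{h}_{C^{1,\bar\alpha}(B_{1/2})}\le c\norm{h}_{L^\infty(B_1)}.
\end{equation}

\begin{thm}[H\"older continuity of the gradient]\label{thm:main}
Assume \textup{(A1)--(A3)}, let $u\in C(B_1)$ be a viscosity solution of \eqref{me}, and let
\begin{equation}\label{range}
0<\beta<\bar\alpha,\qquad \beta\le\frac1{1+s(\Phi)}.
\end{equation}
Then $u\in C^{1,\beta}_{\loc}(B_1)$, and with $c\equiv c(n,\lambda,\Lambda,i(\Phi),L,\beta)$ we have
\begin{equation}\label{est}
\norm{u}_{L^\infty(B_{1/2})}+[Du]_{C^{0,\beta}(B_{1/2})}
\le c\left(1+\norm{u}_{L^\infty(B_1)}+\norm{f/\nu_0}_{L^\infty(B_1)}^{\frac1{1+i(\Phi)}}\right).
\end{equation}
\end{thm}

This contains \cite[Theorem 1.1]{BBLL}, which requires $\beta<\min\{\bar\alpha,1/(1+s(\Phi))\}$ when $i(\Phi)\ge0$, and $\beta<\min\{\bar\alpha,1/(1+s(\Phi)-i(\Phi))\}$ when $i(\Phi)<0$.

Our contribution is the direct approximation in Lemma \ref{lem:AL}. We take the solution $h$ of $F(D^2h)=0$ with the boundary values of $u$, and show that
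\[
|u-h|\le\mu\sqrt{1-|x|^2}
\]
with $\mu$ small. The function $h+\mu\sqrt{1-|x|^2}$ is a strict supersolution, so it can touch $u$ from above only where its gradient is tiny. We show that a small translate of $u$ would then have a contact point with a larger gradient, which is impossible. The square root is chosen so that the strictness of the barrier compensates for the growth of $Dh$ near $\partial B_1$. As a result, no modulus of continuity of $u$ enters, either inside the ball or on its boundary.

Several ingredients are borrowed. Comparison with the solution of a Dirichlet problem, and the iteration, go back to \cite{Ca}; we use the iteration in the form of \cite{IS1,ART}. Moving a test function to escape a vanishing gradient is a known device in qualitative arguments, see for instance \cite{BG,DFQ}. Lemma \ref{lem:AL} uses a quantitative version of it, and may be regarded as a quantitative substitute for \cite[Lemma 6]{IS1}. We treat the singular factor as a first order term controlled by the bounded slopes of the iteration, as is done in \cite{BKK,DL}.

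Section \ref{sec2} contains the assumptions, the scaling and two textbook facts. Section \ref{sec3} proves the approximation lemma, and Section \ref{sec4} deduces Theorem \ref{thm:main}. Under the usual normalization $F(0)=0$, the proof ends with Part 1 of that section. This normalization is used tacitly in the proof of \cite[Lemma 4.1]{BBLL}, but it is not a stated hypothesis there, so we remove it in Part 2.

\section{Preliminaries}\label{sec2}

\subsection{Notation and assumptions}
We write $B_r(z)$ for an open ball, $B_r=B_r(0)$, $\mathcal S(n)$ for the symmetric $n\times n$ matrices, and $[\,\cdot\,]_{C^{0,\beta}}$ for the H\"older seminorm. The hypotheses and the notion of solution are those of \cite{BBLL}.

\begin{description}
\item[(A1)] $F:\mathcal S(n)\to\R$ is continuous, and there are $0<\lambda\le\Lambda$ with
\[
\lambda\tr N\le F(M)-F(M+N)\le\Lambda\tr N\qquad(M,N\in\mathcal S(n),\ N\ge0).
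\]
\item[(A2)] $\Phi\ge0$ is continuous on $B_1\times(0,\infty)$, and $0<\nu_0\le\Phi(\cdot,1)\le\nu_1$. There are $L\ge1$ and $-1<i(\Phi)\le s(\Phi)$ with
\[
L^{-1}K^{i(\Phi)}\Phi(x,t)\le\Phi(x,Kt)\le LK^{s(\Phi)}\Phi(x,t)\qquad(x\in B_1,\ t>0,\ K\ge1).
\]
\item[(A3)] $f\in C(B_1)\cap L^\infty(B_1)$.
\end{description}
The inequalities in (A2) say that $\Phi/t^{i(\Phi)}$ is almost non-decreasing and $\Phi/t^{s(\Phi)}$ is almost non-increasing. With the sign convention of (A1), the model operator is $F(D^2u)=-\Delta u$.

\begin{defn}
A function $u\in C(B_1)$ is a viscosity solution of \eqref{me} if, for every $\varphi\in C^2$ and every local maximum (respectively minimum) point $x$ of $u-\varphi$ with $D\varphi(x)\ne0$,
\[
\Phi(x,|D\varphi(x)|)F(D^2\varphi(x))\le f(x)\qquad(\text{respectively }\ge f(x)).
\]
\end{defn}

\begin{defn}
Let $P\subset\R^n$ be open and $H\in C(P)$. We say that $F(D^2u)\le H(Du)$ \emph{where} $Du\in P$ if $F(D^2\varphi(x))\le H(D\varphi(x))$ whenever $\varphi\in C^2$, $u-\varphi$ has a local maximum at $x$, and $D\varphi(x)\in P$. Lower bounds are defined with local minima. The notation $|F(D^2u)|\le H(Du)$ means that both the upper bound $H$ and the lower bound $-H$ hold.
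\end{defn}

\subsection{Small regime}\label{sec2-2}
Fix $\beta$ as in \eqref{range} and put $\gamma:=1/\beta-1$. Then $\gamma>0$ and $\gamma\ge s(\Phi)$. By (A2), we have $\Phi(x,t)\ge\nu_0L^{-1}t^\gamma$ for $t\le1$ and $\Phi(x,t)\ge\nu_0L^{-1}t^{-1}$ for $t\ge1$. Hence
\[
\frac{|f(x)|}{K\Phi(x,Kt)}\le\frac{L^2\norm{f/\nu_0}_{L^\infty(B_1)}}{K^{1+i(\Phi)}}\,(t^{-\gamma}+t)\qquad(t>0,\ K\ge1).
\]
Given $\delta>0$, replace $u$ by $u/K$ and $F$ by $K^{-1}F(K\,\cdot)$, where
\begin{equation}\label{K}
K:=1+4\norm{u}_{L^\infty(B_1)}+\left(\delta^{-1}L^2\norm{f/\nu_0}_{L^\infty(B_1)}\right)^{\frac1{1+i(\Phi)}}.
\end{equation}
This preserves (A1), and gives $|u|\le1/4$ and
\begin{equation}\label{small}
|F(D^2u)|\le\delta\left(|Du|^{-\gamma}+|Du|\right)\quad\text{where } Du\ne0.
\end{equation}
If $u$ is unbounded, only local regularity has to be proved. We then omit the norm of $u$ from \eqref{K} and still obtain \eqref{small}. From here on, $\Phi$ and $f$ play no role.

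Inequality \eqref{small} is stable under rescaling. For $B_R(z)\subset B_1$, $\tau\in\R$ and any $K\ge1$, set
\begin{equation}\label{resc}
v(x):=\frac{u(z+Rx)-\tau}{KR^{1+\beta}},\qquad \tilde F(M):=\frac{R^{1-\beta}}{K}F\left(\frac{K}{R^{1-\beta}}M\right).
\end{equation}
Then $\tilde F$ satisfies (A1). Since $\beta\gamma=1-\beta$, in $B_1$ we have
\begin{equation}\label{small2}
|\tilde F(D^2v)|\le\delta\left(|Dv|^{-\gamma}+R|Dv|\right)\quad\text{where } Dv\ne0.
\end{equation}

\subsection{Basic results}
Both lemmas below are standard facts about an operator $F$ satisfying (A1).

\begin{lem}[Dirichlet problem]\label{lem:D}
Let $F(0)=0$, $\xi\in\R^n$, and let $u\in C(\overline{B_1})$ satisfy $|u(x)-\xi\cdot x|\le1$. There is a viscosity solution $h\in C(\overline{B_1})\cap C^1(B_1)$ of $F(D^2h)=0$ with $h=u$ on $\partial B_1$. For some $C_0\equiv C_0(n,\lambda,\Lambda)\ge1$,
\begin{equation}\label{hest}
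|Dh(x)-\xi|\le\frac{C_0}{1-|x|}\ \text{ in } B_1,\qquad
|h(x)-h(0)-Dh(0)\cdot x|\le C_0|x|^{1+\bar\alpha}\ \text{ in } B_{1/2}.
\end{equation}
\end{lem}

\begin{proof}
The Dirichlet problem in a ball with continuous data is solvable by Perron's method; see \cite[Section 4]{CIL} and \cite{CKLS}. The function $h-\xi\cdot x$ solves the same equation, so $|h-\xi\cdot x|\le1$ by the maximum principle. Apply \eqref{alpha} to it on the balls $B_{1-|x|}(x)$.
\end{proof}

\begin{lem}[Contact with a $C^1$ supersolution]\label{lem:C}
Near a point $y_0$, let $u$ be continuous with $F(D^2u)\le H(Du)$ where $Du\in P$. Let $w\in C^1$ satisfy $F(D^2w)\ge m$ near $y_0$ in the viscosity sense, with $m$ constant. If $u-w$ has a local maximum at $y_0$ and $Dw(y_0)\in P$, then $m\le H(Dw(y_0))$.
\end{lem}

\begin{proof}
Adding $\eta|y-y_0|^2$ to $w$ lowers $m$ by $2n\Lambda\eta$, with $\eta>0$ arbitrarily small. So we may assume that the maximum is strict. For large $j$, the function $u(x)-w(y)-\frac j2|x-y|^2$ then has local maximum points $(x_j,y_j)\to(y_0,y_0)$. Differentiating in $y$ gives $p_j:=j(x_j-y_j)=Dw(y_j)\to Dw(y_0)$.

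By the theorem on sums \cite[Theorem 3.2]{CIL}, at such a maximum there are matrices $X_j\le Y_j$ such that $(p_j,X_j)$ is a limiting superjet of $u$ at $x_j$ and $(p_j,Y_j)$ is a limiting subjet of $w$ at $y_j$. Since $P$ is open, $m\le F(Y_j)\le F(X_j)\le H(p_j)$ for large $j$. Let $j\to\infty$.
\end{proof}

\section{Approximation}\label{sec3}

\begin{lem}\label{lem:AL}
There is $\kappa\equiv\kappa(n,\lambda,\Lambda)\in(0,1)$ with the following property. Let $F,\xi,u,h$ be as in Lemma \ref{lem:D}, let $0<\mu\le1$, and put $\eps:=\kappa\mu^2$. If, in $B_1$,
\begin{equation}\label{AL:hyp}
|F(D^2u)|\le\eps\left(1+|Du-\xi|\right)\quad\text{where } |Du|>\eps,
\end{equation}
then $|u(x)-h(x)|\le\mu\sqrt{1-|x|^2}$ for all $x\in B_1$.
\end{lem}

\begin{proof}
Put $\sigma(x):=\sqrt{1-|x|^2}$. It suffices to prove $u\le h+\mu\sigma$, since the hypotheses also hold for $-F(-\,\cdot)$, $-\xi$, $-u$, $-h$. Suppose that $u-h-\mu\sigma$ has a positive maximum over $\overline{B_1}$. It is attained at some $x_0\in B_1$. Set
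\[
d:=\frac{1-|x_0|}2,\qquad B:=B_d(x_0),\qquad a:=\frac{\lambda\mu}{5n\Lambda(6d)^{3/2}},\qquad w:=h+\mu\sigma+a|x-x_0|^2.
\]
Then
\begin{equation}\label{AL:max}
(u-w)(x)\le(u-w)(x_0)-a|x-x_0|^2\quad\text{in }\overline B.
\end{equation}

\textbf{Step 1. Contact requires a small gradient.}
The function $\sigma$ is concave, with $|D\sigma|\le\sigma^{-1}$ and $-\Delta\sigma=n\sigma^{-1}+|x|^2\sigma^{-3}\ge\sigma^{-3}$. On $\overline B$ we have $d\le1-|x|\le\sigma^2\le6d$. Thus (A1) and \eqref{hest} give, in $B$,
\begin{equation}\label{AL:w}
F(D^2w)\ge\lambda\mu(6d)^{-3/2}-2n\Lambda a=3n\Lambda a,\qquad 1+|Dw-\xi|\le Q:=\frac{C_0+3}{d},
\end{equation}
the first in the viscosity sense. Up to factors depending only on $n,\lambda,\Lambda$, the ratio $\eps Q/a$ equals $\kappa\mu\sqrt d\le\kappa$, and the ratio $\eps Q/(ad)^2$ equals $\kappa$. We can therefore fix $\kappa\equiv\kappa(n,\lambda,\Lambda)$ so that, whatever $d$ is,
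\begin{equation}\label{AL:kappa}
\eps Q<3n\Lambda a\qquad\text{and}\qquad 8\eps Q<a^2d^2.
\end{equation}
Translates of $u$ also satisfy \eqref{AL:hyp}. By Lemma \ref{lem:C}, \eqref{AL:w} and the first inequality in \eqref{AL:kappa}, for all $x,y\in B$,
\begin{equation}\label{AL:contact}
u(\,\cdot+x-y)-w\ \text{ has a local maximum at } y\quad\Longrightarrow\quad|Dw(y)|\le\eps.
\end{equation}
Taking $x=y=x_0$ gives $|Dw(x_0)|\le1$. Hence $|\xi|\le Q$ and $|Dw|\le2Q$ in $B$, by \eqref{AL:w}.

\textbf{Step 2. A contact point with a larger gradient.}
Let $(\bar x,\bar y)$ maximize
\[
u(x)-w(y)-a|x-y|^2\qquad\text{over } x,y\in\overline B\ \text{ with }\ |x-y|\le\eps/a.
\]
Comparing with $(x_0,x_0)$ and using \eqref{AL:max} and \eqref{AL:kappa}, we find
\[
|\bar x-x_0|^2+|\bar x-\bar y|^2\le\frac{w(\bar x)-w(\bar y)}a\le\frac{2Q\eps}{a^2}<\frac{d^2}4.
\]
So $\bar x$ and $\bar y$ lie in the open ball $B$. Moving both points by the same small vector shows that $u(\,\cdot+\bar x-\bar y)-w$ has a local maximum at $\bar y$. By \eqref{AL:contact},
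\begin{equation}\label{AL:grad}
|Dw(\bar y)|\le\eps.
\end{equation}

Now keep $\bar x$ fixed and move only $y$. If $|\bar x-\bar y|<\eps/a$, then $w(y)+a|\bar x-y|^2$ has a local minimum at $\bar y$. Then \eqref{AL:w} and $F(0)=0$ give $3n\Lambda a\le F(-2aI)\le2n\Lambda a$, which is false. Hence $|\bar x-\bar y|=\eps/a$. We may still move $y$ from $\bar y$ towards $\bar x$, and this gives
\[
Dw(\bar y)\cdot\frac{\bar x-\bar y}{|\bar x-\bar y|}\ge2a|\bar x-\bar y|=2\eps,
\]
contradicting \eqref{AL:grad}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec4}

In this section all constants depend only on $n,\lambda,\Lambda,\beta$. Choose $r\in(0,1/2)$ with $r^\beta\le1/2$ and $C_0r^{\bar\alpha-\beta}\le1/2$, and set
\[
\mu:=\tfrac12r^{1+\beta},\qquad\eps:=\kappa\mu^2,\qquad\delta_0:=\frac{\eps}{\eps^{-\gamma}+2C_0}.
\]

\textbf{Part 1: $F(0)=0$.}
We show that if $|u|\le1/4$ and \eqref{small} holds with $\delta=\delta_0$, then
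\begin{equation}\label{goal}
\norm{Du}_{L^\infty(B_{1/2})}+[Du]_{C^{0,\beta}(B_{1/2})}\le c.
\end{equation}
By Section \ref{sec2-2}, this gives \eqref{est}. Applied to the rescalings \eqref{resc} on balls compactly contained in $B_1$, with $K$ large, it also gives $u\in C^{1,\beta}_{\loc}(B_1)$.

\textbf{Step 1. Iteration.}
Fix $y\in B_{1/2}$ and put $\rho_k:=r^k/2$. Starting from $a_0=0$ and $b_0=0$, we construct $a_k\in\R$ and $b_k\in\R^n$ such that
\begin{description}
\item[(E1)] $|u(x)-a_k-b_k\cdot(x-y)|\le\rho_k^{1+\beta}$ in $B_{\rho_k}(y)$;
\item[(E2)] $|b_k-b_{k-1}|\le C_0\rho_{k-1}^\beta$ if $k\ge1$.
\end{description}
The case $k=0$ holds because $|u|\le1/4$. Assume (E1) and (E2) up to the index $k$, so that $|b_k|\le2C_0$. Define $v$ and $\tilde F$ by \eqref{resc} with $z=y$, $R=\rho_k$, $\tau=a_k$, $K=1$, and put $\xi:=\rho_k^{-\beta}b_k$. Then $v\in C(\overline{B_1})$, $|v-\xi\cdot x|\le1$ and $\rho_k|\xi|\le2C_0$. By \eqref{small2},
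\[
|\tilde F(D^2v)|\le\delta_0\left(\eps^{-\gamma}+2C_0+|Dv-\xi|\right)\le\eps\left(1+|Dv-\xi|\right)\quad\text{where }|Dv|>\eps.
\]
Lemma \ref{lem:AL} and \eqref{hest} provide $h$ with $|Dh(0)-\xi|\le C_0$ and
\[
|v(x)-h(0)-Dh(0)\cdot x|\le\mu+C_0r^{1+\bar\alpha}\le r^{1+\beta}\quad\text{in }B_r.
\]
So $a_{k+1}:=a_k+\rho_k^{1+\beta}h(0)$ and $b_{k+1}:=\rho_k^\beta Dh(0)$ satisfy (E1) and (E2).

\textbf{Step 2. Conclusion.}
By (E2), $b_k$ converges to some $b$, with $|b-b_k|\le2C_0\rho_k^\beta$. In particular $|b|\le 2C_0$. By (E1), $|u(y)-a_k|\le\rho_k^{1+\beta}$. It follows that
\[
|u(x)-u(y)-b\cdot(x-y)|\le c|x-y|^{1+\beta}\qquad(x\in B_1):
\]
use (E1) when $\rho_{k+1}\le|x-y|<\rho_k$, and the bounds on $u$ and $b$ when $|x-y|\ge1/2$. Thus $Du(y)=b$. For distinct $y,z\in B_{1/2}$, the affine tangent functions of $u$ at $y$ and at $z$ differ by at most $c|y-z|^{1+\beta}$ on $B_{|y-z|/2}(y)\subset B_1$. Their slopes therefore differ by at most $c|y-z|^\beta$. This proves \eqref{goal}.

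\medskip
\textbf{Part 2: $F(0)\ne0$.}
Normalize as in Section \ref{sec2-2} with $\delta=\delta_0/2$. Passing to $-u$ and $-F(-\,\cdot)$ if necessary, assume $T:=F(0)>0$. On a ball $B_R(z)\subset B_1$ where $u$ is bounded, use \eqref{resc} with $\tau=u(z)$ and
\[
K=1+4R^{-1-\beta}\osc_{B_R(z)}u+2\delta_0^{-1}R^{1-\beta}T.
\]
Then $|v|\le1/4$ and $|\tilde F(0)|\le\delta_0/2$. Since $t^{-\gamma}+t\ge1$ for $t>0$, Part 1 applies to $v$ and $\tilde F-\tilde F(0)$. Hence $u\in C^{1,\beta}_{\loc}(B_1)$ and
\begin{equation}\label{scaled}
R^{-\beta}|Du(z)|+[Du]_{C^{0,\beta}(B_{R/2}(z))}\le c\Big(1+R^{-1-\beta}\osc_{B_R(z)}u+R^{1-\beta}T\Big).
\end{equation}
It remains to bound $[Du]_{C^{0,\beta}(B_{1/2})}$ independently of $T$ when $|u|\le1/4$. By \eqref{scaled} on $B_1$, we may assume that $T$ exceeds any fixed constant. Define the small number $\rho$ by $T=\rho^{\beta-1}=\rho^{-\beta\gamma}$. We claim that
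\begin{equation}\label{flat}
|Du|\le c\rho^\beta\quad\text{in }B_{5/8}.
\end{equation}

Given $z\in B_{3/4}$, let $x$ maximize $u-a|\cdot-z|^2$ over $\overline{B_{1/8}(z)}$, where $a:=T/(4n\Lambda)$. Then $a|x-z|^2\le1$. For large $T$, the point $x$ is thus interior, and $t:=|Du(x)|=2a|x-z|\le2\sqrt a\le T/4$. If $t\ne0$, then \eqref{small} gives $T/2\le F(2aI)\le t^{-\gamma}+t$, so $t\le(4/T)^{1/\gamma}$. In either case,
\[
|Du(x)|\le c_1\rho^\beta\qquad\text{and}\qquad|x-z|\le c_1\rho
\]
for a constant $c_1\ge1$. Write $S(\theta):=\sup_{B_\theta}|Du|$. If $N>2c_1$ and $N\rho\le1/8$, we can estimate $|Du(z)-Du(x)|$ by \eqref{scaled} with $R=N\rho$. This gives, with $c$ independent of $N$,
\[
S(\theta)\le cN\rho^\beta+cN^{-\beta}S(\theta+N\rho)\qquad(0<\theta\le3/4).
\]
Fix $N$ with $cN^{-\beta}\le1/2$, and iterate $k:=\lfloor1/(8N\rho)\rfloor$ times starting from $\theta=5/8$. We have $2^{-k}\le1/(k+1)\le8N\rho$, and $S(3/4)\le cT$ by \eqref{scaled} with $R=1/4$. Therefore $S(5/8)\le c\rho^\beta+c\rho T\le c\rho^\beta$, which is \eqref{flat}.

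Finally, let $y,z\in B_{1/2}$. If $|y-z|\ge\rho/2$, then \eqref{flat} gives $|Du(y)-Du(z)|\le c|y-z|^\beta$. If $|y-z|<\rho/2$, the same bound follows from \eqref{scaled} with $R=\rho$, because $\osc_{B_\rho(z)}u\le c\rho^{1+\beta}$ by \eqref{flat} and $\rho^{1-\beta}T=1$. Undoing the normalization \eqref{K} gives \eqref{est}. \qed

\end{document}
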